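\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\MMM}{{\mathscr{M}}}
\newcommand{\III}{{\mathscr{I}}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\type}[1]{$\mathrm{(#1)}$}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\QQ}}}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
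\newtheorem{stheorem}[equation]{}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}

\begin{document}

\title[On birational involutions of threefolds]{On birational involutions of rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's classification of birational involutions
of rationally connected threefolds that fix a non-uniruled surface pointwise.
No classification of Fano threefolds is used.
The original list needs a correction: one family is missing from it,
and we prove that this family cannot be left out.
One of the original families turns out to be redundant.
\end{abstract}

\maketitle

\section{Introduction}
The ground field $\Bbbk$ is algebraically closed and has characteristic $0$.
A birational involution $\tau$ of a rationally connected variety becomes biregular
on a suitable smooth projective model.
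Write $\F(\tau)$ for the non-uniruled divisorial part of its fixed locus.
Up to birational equivalence, $\F(\tau)$ depends only on the conjugacy class of $\tau$.

In the plane Cremona group $\Cr_2(\Bbbk)$, the involutions with $\F(\tau)\neq\emptyset$ are those of
de Jonqui\`eres, Geiser and Bertini \cite{BB}.
The three-dimensional analogue of this result is due to Prokhorov \cite[Theorem 1.2]{Pr}.
We prove it in the following form. It differs from the original in two places,
explained in Remark \ref{rem-correction}.

\begin{mtheorem}{\bf Theorem.}\label{main}
Let $\tau\in\Bir(Y)$ be an involution of a rationally connected threefold $Y$, and suppose that
$\F(\tau)\neq\emptyset$. Then $(Y,\tau)$ is equivariantly birational to a pair $(X,\tau)$ from the following list.
\begin{enumerate}
\item[\type{C}]
$X=\{a_0(u,v)x_0^2+a_1(u,v)x_1^2+a_2(u,v)x_2^2=0\}\subset\PP^2\times\A^2$, and $\tau$ is $x_0\mapsto -x_0$.

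\item[\type{D}]
$X$ is an equivariant del Pezzo fibration over $\PP^1$, with trivial action on the base.
The generic fiber has $\Pic(X_\eta)^\tau\simeq\ZZ$, and with $d=K_{X_\eta}^2$ one of the following holds:
\begin{enumerate}
\item[\type{a}] $d=1$ and $\tau$ is the Bertini involution of $X_\eta$;
\item[\type{b}] $d=2$ and $\tau$ is the Geiser involution of $X_\eta$;
\item[\type{c}] $1\le d\le 4$ and $\Fix(\tau,X_\eta)$ consists of a smooth genus one curve in $|-K_{X_\eta}|$
and a $0$-cycle of degree $4-d$.
\end{enumerate}

\item[\type{F^q}]
$X$ is a terminal $G\QQ$-factorial Fano threefold, where $G=\langle\tau\rangle$, with $\Pic(X)^\tau\simeq\ZZ$, and one of the following holds:
\begin{enumerate}
\item[\type{a}] $\dim|-K_X|\le 0$;
\item[\type{b}] $\dim|-K_X|=1$ and the anticanonical map is birationally a K3 fibration over $\PP^1$;
\item[\type{c}] $\dim|-K_X|=2$ and the anticanonical map is birationally an elliptic fibration over $\PP^2$.
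\end{enumerate}

\item[\type{F^c}]
$X$ is one of the following Fano threefolds with canonical Gorenstein singularities.
Here $\phi_k$ denotes a form of degree $k$.
\begin{enumerate}
\item[\type{a}]
$X=\{y^2=\phi_6(x_0,\dots,x_3)\}\subset\PP(1^4,3)$ has cDV singularities, and
\textup{(i)} $\tau$ is $y\mapsto -y$, or
\textup{(ii)} $\phi_6$ is even in $x_0$ and $\tau$ is $x_0\mapsto -x_0$.
\item[\type{b}]
$X$ is terminal and is a double cover of a smooth quadric $W_2\subset\PP^4$ with branch surface of degree $8$, and
\textup{(i)} $\tau$ is the Galois involution, or
\textup{(ii)} $\tau$ is $x_0\mapsto -x_0$ and
\[
X=\{x_0^2=\phi_2(x_1,\dots,x_4),\ y^2=\phi_4(x_1,\dots,x_4)\}\subset\PP(1^5,2).
\]
\item[\type{c}]
$X=\{x_0^4+x_0^2\phi_2(x_1,\dots,x_4)+\phi_4(x_1,\dots,x_4)=0\}\subset\PP^4$ is terminal, and $\tau$ is $x_0\mapsto -x_0$.
\item[\type{d}]
$X=\{x_0^2=\phi_2(x_1,\dots,x_5),\ \phi_3(x_1,\dots,x_5)=0\}\subset\PP^5$ is smooth, and $\tau$ is $x_0\mapsto -x_0$.
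\item[\type{e'}]
$X\subset\PP(1^4,2,3)$ has cDV singularities and is given by
\[
x_0^2=\phi_2,\qquad z^2=y^3+\phi_4y+\phi_6,
\]
where $\phi_k=\phi_k(x_1,x_2,x_3)$ and $\phi_2$ is non-degenerate; $\tau$ is $x_0\mapsto -x_0$.
\end{enumerate}
\end{enumerate}
\end{mtheorem}

\begin{case}{\bf Remark.}\label{rem-correction}
All cases except \type{F^c}\type{e'} are those of \cite{Pr}, with the same restrictions on singularities;
we have written out the equations of \cite[Examples 7.3.2--7.3.4]{Pr}.
The list in \cite{Pr} also has a case \type{F^c}\type{e}, of smooth intersections of three quadrics.
Our proof shows that it is not needed.

The family \type{e'} is absent from \cite{Pr}, and \emph{without it the theorem is false}.
Proposition \ref{counterexample} gives an involution in this family
that is conjugate to none of those listed in \cite[Theorem 1.2]{Pr}.
The family is lost in the proof of \cite[Proposition 8.3]{Pr}.
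There a decomposition of $-K_X$ into two movable classes is ruled out by a corollary of
\cite[Lemma 6.1]{Pr}. That lemma requires an invariant linear system,
whereas in \type{e'} the involution interchanges the two classes.
\end{case}

As in \cite{Pr}, the minimal model program reduces the problem to models with $\dim|-K_X|\ge 3$.
Two observations shorten the rest.
First, we minimize this dimension over \emph{all} such models, Fano or not.
A single lemma (Lemma \ref{minimal}) then controls both the singularities and the degree,
and no projection has to be analyzed.
Second, if $\tau$ acts non-trivially on $|-K_X|$, the anticanonical ring is obtained
from its invariant part by adjoining one square root,
and a hyperplane section of the invariant part is the anticanonical ring of a smooth del Pezzo surface.
This gives the equations of $X$ and the action of $\tau$ together.
We thus dispense with the theory of Fano threefolds that are hyperelliptic, trigonal
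or have anticanonical base points \cite{JR,PCS}, and with the study of lines,
the classification of del Pezzo threefolds, the orbifold Riemann--Roch formula, and \cite{BB}.

Several ingredients are borrowed, although all are proved again here.
Section \ref{sec-Q} is the method of Alexeev \cite[\S 4]{Al}, as adapted in \cite[\S 6]{Pr}.
Lemmas \ref{sign}, \ref{conic} and \ref{easy}(i) use the ideas of \cite[Lemmas 8.8, 4.2 and 8.2]{Pr}, respectively.
Passing to a model of smallest genus is an idea from \cite[\S 8]{Pr}.
For actions of large abelian groups, Loginov \cite{Lo} also recovers a Fano threefold
from the graded ring of an anticanonical K3 surface and the subgroup fixing that surface pointwise.

Sections \ref{sec-prelim} and \ref{sec-fix} contain the quoted results and the basic properties of the fixed surface.
Cases \type{C}, \type{D}, \type{F^q} and \type{F^c} arise in Sections
\ref{sec-C}, \ref{sec-D}, \ref{sec-Q} and \ref{sec-proof}.
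Section \ref{sec-ex} describes the new family; only its first paragraph is used in the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec-prelim}

\begin{case}{\bf Notation.}\label{notation}
Fix $(Y,\tau)$ as in Theorem \ref{main} and put $G=\{1,\tau\}$.
A \emph{model} is a normal projective threefold with a biregular $G$-action that is
equivariantly birational to $Y$.
It is \emph{$G\QQ$-factorial} if its invariant Weil divisors are $\QQ$-Cartier.
A \emph{$G$-Mori fibration} is an equivariant contraction $X\to Z$ such that $\dim Z<3$,
$X$ is terminal and $G\QQ$-factorial, $-K_X$ is relatively ample, and $\rho(X/Z)^G=1$.
When $Z$ is a point, $X$ is called a \emph{$G\QQ$-Fano threefold}.
A linear system is \emph{mobile} if it has positive dimension and no fixed components,
and \emph{free} if it has no base points.

A terminal model $X$ has $H^i(\OOO_X)=0$ for $i>0$, hence $H^i(\OOO_X(K_X))=0$ for $i<3$.
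So every $T\in|-K_X|$ is connected and has $H^1(\OOO_T)=0$.
In particular, if $T$ is smooth and lies in the smooth locus of $X$, it is a K3 surface.
\end{case}

\begin{case}{\bf The $G$-minimal model program}\label{mmp}
(\cite[\S 1]{Al}, \cite{KM}, \cite{Pr21}).
Some model is a $G$-Mori fibration. If some model has an equivariant dominant rational map
to a curve or a surface with uniruled fibers, the relative program gives a $G$-Mori fibration with $\dim Z>0$.
For an invariant mobile linear system $\MMM$ on a model $X$ we use the following facts.
Birational transforms of $\MMM$ are marked by primes.
\begin{enumerate}
\item
There is an equivariant birational morphism $f\colon X'\to X$ such that $X'$ is $G\QQ$-factorial,
$(X',\MMM')$ is terminal, and $K_{X'}+\MMM'$ is $f$-nef. We call it a \emph{terminal modification} of $(X,\MMM)$.
\item
If $K_{X'}+\MMM'$ is not pseudo-effective, the $(K_{X'}+\MMM')$-program ends with a terminal pair $(X'',\MMM'')$
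and a $G$-Mori fibration $X''\to Z$ for which $-(K_{X''}+\MMM'')$ is relatively ample.
\item
If $X$ is $G\QQ$-factorial and $(X,\MMM)$ is terminal, then $\Bs\MMM$ is finite, and a general member of $\MMM$
is smooth and lies in the smooth locus of $X$ \cite[Lemma 1.22]{Al}.
\end{enumerate}
\end{case}

\begin{case}{\bf Singularities and rational curves.}\label{sing}
\begin{enumerate}
\item
A canonical Gorenstein threefold point is cDV if and only if it is not the center of a divisor of discrepancy $0$.
Isolated cDV points are terminal \cite[5.38, 5.40]{KM}.
\item
Exceptional divisors over a variety with canonical singularities are uniruled \cite{HM}.
\item
If the general fiber of a morphism of projective varieties is covered by rational curves,
then every fiber is covered by rational curves of bounded degree.
This follows by taking limits of the curves in the Chow variety.
\end{enumerate}
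\end{case}

\begin{case}{\bf K3 surfaces.}\label{K3}
A non-empty complete linear system $|L|$ without fixed curves on a K3 surface $T$ is free.
If $L^2>0$, then $h^0(L)=L^2/2+2$. If $L^2=0$ and $L\not\sim0$, then $L\sim kE$
for an elliptic curve $E$, and $h^0(L)=k+1$ \cite[2.6, 3.2]{SD}.

An involution $\tau$ of $T$ that fixes a curve pointwise acts by $-1$ on the $2$-form.
Hence it has no isolated fixed points, and $T/\tau$ is a smooth surface with $\chi(\OOO_{T/\tau})=1$.
\end{case}

\begin{case}{\bf Varieties of minimal degree}\label{mindeg} (\cite{EH}).
A non-degenerate variety $W\subset\PP^n$ has degree at least $n-\dim W+1$.
If equality holds, $W$ is $\PP^n$, a smooth quadric, a rational normal scroll (possibly singular),
the Veronese surface in $\PP^5$, or a cone over the Veronese surface.
In dimensions $2$ and $3$, the only ones we need and for which the list is stated, singular quadrics are scrolls.
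\end{case}

\section{The locus of fixed points}\label{sec-fix}

\begin{case}\label{S}
Choose a non-uniruled prime divisor $S\subset\Fix(\tau)$ on a smooth model.
By \ref{sing}(ii) it appears as a divisor, again denoted $S$, on every model with canonical singularities.
If $f\colon X\to Z$ is a $G$-Mori fibration, then $f(S)=Z$.
Otherwise $S$ would be a component of $f^{-1}(f(S))$, and so uniruled by \ref{sing}(iii).
Thus $\tau$ acts trivially on $Z$.
\end{case}

Suppose that $X$ is a canonical Gorenstein model. The two lifts of $\tau$ to an involution of the line bundle
$\OOO_X(-K_X)$ differ by a sign. We take the one that is the identity over $S$, and write
\[
R=\bigoplus_{m\ge0}H^0(X,-mK_X)=R^+\oplus R^-
\]
for the decomposition into eigenspaces. All sections in $R^-$ vanish on $S$.

\begin{mtheorem}{\bf Lemma.}\label{sign}
Let $X$ be a terminal $G\QQ$-factorial model on which $|-K_X|$ is free of dimension $n\ge2$.
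Then either $R_1^-=0$, or $R_1^-$ is spanned by a section $x_0$ with divisor $S$. In the latter case
\begin{equation}\label{ring}
R=R^+[x_0]/(x_0^2-q)\qquad\text{for some } q\in R_2^+.
\end{equation}
Thus $\tau$ acts on the anticanonical space $\PP^n$ as the identity or as a reflection.
\end{mtheorem}

\begin{proof}
Let $0\ne x_0\in R_1^-$ have divisor $aS+D$, where $a\ge1$ and $S\not\subset D$. Let $A$ be an ample divisor.
The canonical class of a resolution of $S$ is pseudo-effective, and $X$ has isolated singularities.
So adjunction on the normalization of $S$ gives
\[
0\le a(K_X+S)\cdot S\cdot A=(a-1)K_X\cdot S\cdot A-D\cdot S\cdot A .
\]
Neither term on the right is positive, so both vanish.
Hence the $\QQ$-Cartier divisor $D$ is disjoint from $S$, and $D=0$ because anticanonical divisors are connected.
It follows that $(a-1)K_X^2\cdot A=0$.
If $K_X^2\cdot A=0$, the anticanonical image is a curve of degree at least $n\ge 2$,
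which again contradicts connectedness. So $a=1$.
Every element of $R^-$ is therefore divisible by $x_0$. Thus $R^-=x_0R^+$, which is \eqref{ring}.
\end{proof}

\section{Conic bundles}\label{sec-C}

\begin{mtheorem}{\bf Lemma.}\label{conic}
If some model is a $G$-Mori fibration over a surface $Z$, then $\tau$ is of type \type{C}.
\end{mtheorem}

\begin{proof}
The surface $Z$ is rationally connected, so $\Bbbk(Z)=\Bbbk(u,v)$.
By \ref{S}, $\tau$ acts on the generic fiber, a smooth conic over this field.
The action on its anticanonical plane is linear, so it is $x_0\mapsto-x_0$ in suitable coordinates.
The equation of the conic is semi-invariant and not divisible by $x_0$, so it is even in $x_0$.
Now diagonalize in $x_1,x_2$ and clear denominators.
\end{proof}

\section{Del Pezzo fibrations}\label{sec-D}

\begin{mtheorem}{\bf Proposition.}\label{dP}
If some model $X$ is a $G$-Mori fibration over a curve, then $\tau$ is of type \type{D}.
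\end{mtheorem}

\begin{proof}
The base is $\PP^1$, with trivial action by \ref{S}, and $\Pic(X_\eta)^\tau\simeq\ZZ$ because $X$ is $G\QQ$-factorial and $\rho(X/\PP^1)^G=1$.
Let $V$ be the geometric generic fiber, a del Pezzo surface of degree $d$.
Since $S$ is horizontal and not uniruled, the smooth scheme $\Fix(\tau,V)$ contains an irreducible curve $C$ of genus $g\ge1$.

Suppose that $\tau$ acts trivially on $|-K_V|$. Then $-K_V$ is not very ample, so $d\le2$.
If $d=2$, then $\tau$ is the Geiser involution. If $d=1$, then $\tau$ acts on a general elliptic curve of the pencil $|-K_V|$
and fixes the base point. So it acts there as $-1$, and is the Bertini involution.

Otherwise $H^0(V,-K_V)$ has two non-zero eigenspaces, and one of them vanishes on $C$.
So $C\le D$ for some $D\in|-K_V|$.
But $h^0(C-D)=h^0(K_V+C)=g>0$, whence $C=D$ and $g=1$.
Being ample, $C$ is the only fixed curve.
If $\tau$ has $k$ isolated fixed points, the holomorphic Lefschetz formula \cite[\S 4]{AS} reads
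\[
1=\frac k4+\frac{1-g}2+\frac{C^2}4=\frac{k+d}4 . \qedhere
\]
\end{proof}

\section{Non-Gorenstein Fano threefolds}\label{sec-Q}

\begin{case}{\bf Assumption.}\label{solid}
In this section and in Section \ref{sec-proof} we assume, as we now may,
that no model is a $G$-Mori fibration over a base of positive dimension.
\end{case}

\begin{mtheorem}{\bf Lemma (cf.\ \cite[\S 4]{Al}, \cite[6.1, 6.2]{Pr}).}\label{key}
Let $X$ be any model and let $\MMM\subset|-K_X|$ be an invariant linear system with $\dim\MMM\ge1$.
Then $\MMM$ is mobile and $(X,\MMM)$ is canonical.
A terminal modification $f\colon X'\to X$ of $(X,\MMM)$ satisfies
\[
K_{X'}+\MMM'=f^*(K_X+\MMM)\sim0,
\]
and $|-K_{X'}|$ is a free system of Cartier divisors.
\end{mtheorem}

\begin{proof}
Let $D$ be the fixed part of $\MMM$, and let $(X',\MMM')$ be a terminal modification for the mobile part.
Then $K_{X'}+\MMM'\sim-D'$ with $f_*D'=D$. As $-D'$ is $f$-nef, $D'\ge0$ by the negativity lemma \cite[3.39]{KM}.

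Suppose that $D'\ne0$. Then \ref{mmp}(ii) applies, and $Z$ is a point by \ref{solid}.
By \ref{mmp}(iii) and adjunction, a general member of $\MMM''$ is smooth with ample anticanonical class.
So all components of all members of $\MMM''$ are uniruled, by \ref{sing}(iii) applied to the universal family.
Two eigenvectors span an invariant pencil in $\MMM''$, which defines an equivariant rational map to $\PP^1$ with uniruled fibers.
By \ref{mmp} this contradicts \ref{solid}.

Hence $D'=0$, and only the last assertion remains.
By \ref{mmp}(iii) and \ref{notation}, a general $T\in\MMM'$ is a K3 surface in the smooth locus of $X'$.
Since $H^1(\OOO_{X'})=0$, the restriction of $|-K_{X'}|$ to $T$ is complete.
It has no fixed curve because $\Bs\MMM'$ is finite. By \ref{K3} it is free, and hence so is $|-K_{X'}|$.
\end{proof}

\begin{stheorem}{\bf Corollary.}\label{free}
Let $X$ be a model with $n=\dim|-K_X|\ge1$, and let $X'$ be a terminal modification of $(X,|-K_X|)$.
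Then the anticanonical map of $X$ becomes a morphism $\Phi\colon X'\to\PP^n$, given by $|-K_{X'}|$.
If $n=1$, it is a K3 fibration. If $n\ge2$, then one of the following holds:
\begin{enumerate}
\item $K_{X'}^3=0$, and $\Phi$ is an elliptic fibration over a surface of degree $n-1$;
\item $-K_{X'}^3=2n-4>0$.
\end{enumerate}
\end{stheorem}

\begin{proof}
The system $|-K_{X'}|$ contains the transform of $|-K_X|$ and pushes forward into $|-K_X|$, so it equals that transform.
A general member $T$ is a K3 surface, and $L=-K_{X'}|_T$ is free with $h^0(L)=n$. Apply \ref{K3}.
If $L^2=0$ and $n\ge2$, then $\Phi|_T$ is an elliptic fibration over a rational normal curve of degree $n-1$,
and this curve is a general hyperplane section of $\Phi(X')$.
\end{proof}

By \ref{mmp} and \ref{solid}, some model $X$ is a $G\QQ$-Fano threefold.
If $\dim|-K_X|\le2$, it is of type \type{F^q} by Corollary \ref{free}.
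It remains to treat the case where some model has $\dim|-K_X|\ge3$.

\section{Gorenstein Fano threefolds: an example}\label{sec-ex}

\begin{case}{\bf Construction.}\label{X26}
Let $\phi_2,\phi_4,\phi_6$ be forms in $x_1,x_2,x_3$ with $\phi_2$ non-degenerate and $4\phi_4^3+27\phi_6^2\neq0$. Put
\[
X=\{x_0^2=\phi_2,\ z^2=y^3+\phi_4y+\phi_6\}\subset\PP(1^4,2,3),\qquad \tau\colon x_0\mapsto-x_0,
\]
and let $W\subset\PP^3$ be the smooth quadric $x_0^2=\phi_2$.
The $x_i$ have a single common zero $O$ on $X$.
The sextic hypersurface is smooth at $O$, with local coordinates $x_iy/z$, so $O$ is an ordinary double point of $X$.
The complement $X\setminus O$ is a family of affine Weierstrass cubics over $W$ with smooth general fiber,
so it is irreducible and smooth in codimension one.
Thus $X$ is a normal complete intersection in the smooth locus of $\PP(1^4,2,3)$.
By adjunction $H:=-K_X$ is the ample Cartier class $\OOO_X(1)$. We have $H^3=2$, and $x_0,\dots,x_3$ is a basis of $H^0(X,H)$.
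\end{case}

These threefolds are well known; see \cite{Me} and case (i) of the main theorem of \cite{JR}.
The rulings of $W$ give two pencils of del Pezzo surfaces of degree $1$, studied in \cite{Gr}; see also \cite{CKMS}.
The involution $\tau$ interchanges the two pencils.
The next proof is an application of the usual method of maximal singularities.

\begin{mtheorem}{\bf Proposition.}\label{counterexample}
In \textup{\ref{X26}}, let $\phi_4=0$, and let $\{\phi_6=0\}\subset\PP^2$ be a smooth sextic transversal to the conic $\{\phi_2=0\}$.
Then $X$ is rationally connected and $\F(\tau)\neq\emptyset$, but $\tau$ is not conjugate to any involution listed in
\cite[Theorem 1.2]{Pr}.
\end{mtheorem}

\begin{proof}
The curve $\{\phi_6=0\}\subset W$ is smooth, so $O$ is the only singular point of $X$.
Thus $X$ is a terminal Fano threefold, and hence rationally connected.
The fixed surface $\{x_0=0\}$ is birational to $z^2=y^3+p(t)$, where $p$ has degree $12$ and simple roots.
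This is an elliptic K3 surface, so $\F(\tau)\ne\emptyset$.
The quotient $X/G$ is a smooth sextic in $\PP(1^3,2,3)$, whose Picard group is $\ZZ$ by the Lefschetz theorem \cite[3.2.4]{Do}.
Hence every invariant Weil divisor class on $X$ is a rational multiple of $H$, and $X$ is a $G\QQ$-Fano threefold.

We claim that
\begin{equation}\label{NF}
(X,\tfrac1\mu\MMM)\ \text{is canonical for every invariant mobile}\ \MMM\qq\mu H .
\end{equation}
Let $M_1,M_2\in\MMM$ be general. Let $\sigma\colon\tilde X\to X$ be the blowup of $O$, with exceptional divisor $E$.
The system $|\sigma^*H-E|$ defines a morphism $\Phi\colon\tilde X\to W$ with section $E$.
We exclude each possible center of a divisor of negative discrepancy.

\emph{A curve $C$.} Then $\mult_C\MMM>\mu$.
From $2\mu^2=M_1\cdot M_2\cdot H>\mu^2\,H\cdot C$ we get $H\cdot C=1$.
So the image of $C$ in $W$ is contained in a line.
The surface $N\subset X$ lying over this line is an irreducible sextic in $\PP(1,1,2,3)$, with $H^2\cdot N=1$.
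Since $C\subset N$, we get $\mu=M_1\cdot N\cdot H\ge\mult_C\MMM$, a contradiction.

\emph{A point $P\neq O$.} Then $\mult_P(M_1\cdot M_2)>4\mu^2$ by \cite[Corollary 3.4]{Co}.
The system $|2H|$ is free and ample, so its general member through $P$ contains no component of $M_1\cdot M_2$.
This contradicts $2H\cdot M_1\cdot M_2=4\mu^2$.

\emph{The point $O$.} Write the transform of $\MMM$ as $\sigma^*\MMM-mE$. Then $m>\mu$ by \cite[Theorem 3.10]{Co}.
But this transform has degree $\mu-m$ on a general fiber of $\Phi$, a contradiction.

This proves \eqref{NF}. By the Noether--Fano inequality \cite[Ch.~3]{CS}, property \eqref{NF} implies that
every equivariant birational map from $X$ to a $G$-Mori fibration is an isomorphism.
Since $\rho(X)^G=1$ and $\dim|-K_X|=3$, the involution is not of type \type{C}, \type{D} or \type{F^q}.

Each threefold $X_1$ in the cases \type{F^c}(a)--(e) of \cite{Pr} is canonical and Gorenstein, with $|-K_{X_1}|$ free and ample.
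Suppose that $X$ is equivariantly birational to $X_1$.
Let $U$ be a common resolution, $\MMM_U$ the pull-back of $|-K_{X_1}|$, and $\MMM\qq\mu H$ its image on $X$.
Since $X_1$ is canonical, $K_U+\MMM_U$ is linearly equivalent to an effective divisor. Hence $K_X+\MMM\sim D\ge0$.
By \eqref{NF}, $K_U+\frac1\mu\MMM_U$ is $\QQ$-linearly equivalent to an effective divisor,
and pushing forward to $X_1$ gives $\mu\le1$.
So $D=0$ and $\MMM\subset|H|$. This is impossible, because $\MMM$ defines a generically finite map while $|H|$ maps $X$ to the surface $W$.
\end{proof}

\section{Gorenstein Fano threefolds: the proof of the main theorem}\label{sec-proof}

\begin{case}{\bf Assumptions.}\label{setup}
We keep \ref{solid} and suppose that some model has $\dim|-K_X|\ge3$.
Let $n$ be the \emph{smallest value of $\dim|-K_X|$ that is at least $3$}, taken over all models.
By Corollary \ref{free}, it is attained on a terminal $G\QQ$-factorial model $X$ with $|-K_X|$ free.
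Let $\Phi\colon X\to W\subset\PP^n$ be the anticanonical morphism onto its image.
By Lemma \ref{sign}, $\tau$ acts on $\PP^n$ as the identity or as a reflection.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{easy}
\begin{enumerate}
\item A model $X_1$ with $K_{X_1}$ Cartier and $\dim|-K_{X_1}|\ge3$ has cDV singularities.
\item No non-zero invariant effective divisor on $W$ lies in a linear subspace of codimension $2$ in $\PP^n$.
\end{enumerate}
\end{mtheorem}

\begin{proof}
(i) The members of $|-K_{X_1}|$ through the orbit of a point $P$ form an invariant system $\MMM$ with $\dim\MMM\ge1$.
By Lemma \ref{key} the pair $(X_1,\MMM)$ is canonical.
So $X_1$ is canonical, and every divisor with center $P$ has positive discrepancy over $X_1$. Now use \ref{sing}(i).

(ii) The hyperplanes containing such a divisor would give an invariant subsystem of $|-K_X|$
of positive dimension with a fixed component, contrary to Lemma \ref{key}.
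\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{elliptic}
If $K_X^3=0$, then $\tau$ is of type \type{F^c}\type{e'}.
\end{mtheorem}

\begin{proof}
\emph{The base.} By Corollary \ref{free}, $\Phi$ is an elliptic fibration and $W$ is a surface of minimal degree.
As $\tau$ is the identity or a reflection, any linear subspace $\Lambda\subset\PP^n$ lies in an invariant one of dimension
at most $\dim\Lambda+1$. We apply Lemma \ref{easy}(ii) to the list \ref{mindeg}.
The orbit of a conic excludes the Veronese surface. So $W$ contains a line, whose orbit shows that $n=3$.
Thus $W$ is a quadric with no invariant line.
An invariant ruling would contain an invariant line, so $W$ is smooth and $\tau$ interchanges its rulings.
In particular $\tau$ is a reflection, $S\in|-K_X|$, and $W=\{x_0^2=\phi_2(x_1,x_2,x_3)\}$ with $\phi_2$ non-degenerate.

\emph{A section.} Let $h\colon X\to X_1$ be a $K_X$-negative $G$-extremal contraction.
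It is birational, by \ref{solid} and because $-K_X$ is not ample.
Let $F$ be a non-trivial fiber. Since $-K_X$ is ample on $F$, the map $\Phi|_F$ is finite and $F$ meets $S$.
So $F$ is invariant.

Let $T\in|-K_X|$ be general and let $C$ be a general fiber of $\Phi$.
Write $-K_X\sim N_1+N_2$, where the $N_i$ are the pull-backs of the rulings.
We have $\III_T\simeq\OOO_X(K_X)$ and the Koszul sequence
\[
0\to\OOO_X(K_X)\to\OOO_X(K_X+N_1)\oplus\OOO_X(K_X+N_2)\to\III_C\to0 .
\]
The $N_i$ are nef, so relative Kawamata--Viehweg vanishing gives $R^1h_*\III_T=R^1h_*\III_C=0$.
Hence $\OOO_{X_1}$ surjects onto $h_*\OOO_T$ and onto $h_*\OOO_C$, and the sets $T\cap F$ and $C\cap F$ are connected.
If $\dim F=1$, then $T\cap F$ is one point, so $\Phi(F)$ is an invariant line, which is impossible.
So $\dim F=2$, $\Phi(F)=W$, and $C\cap F$ is one point. Thus $F$ contains an invariant rational section of $\Phi$.

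\emph{The equations.} The generic fiber of $X/G\to W/G=\PP^2$ is now a genus one curve with a rational point,
and $X$ is birational to its pull-back to $W$. Choose a Weierstrass equation
\[
z^2=y^3+\phi_{4k}(x_1,x_2,x_3)\,y+\phi_{6k}(x_1,x_2,x_3)
\]
with $k$ as small as possible. Its restriction to a general line is a minimal Weierstrass equation,
so the smooth elliptic surface it defines has $\chi(\OOO)=k$ \cite[Lecture III]{Mi}.
The preimage $T_1\subset X$ of this line is a general member of a free subsystem of $|-K_X|$, hence a K3 surface,
and $\tau$ fixes the curve $S\cap T_1$. The elliptic surface is birational to $T_1/\tau$, so $k=1$ by \ref{K3}.
Therefore one of the threefolds \ref{X26} is a model. It has cDV singularities by Lemma \ref{easy}(i).
\end{proof}

From now on $-K_X^3=2n-4>0$. We replace $X$ by $\Proj R$.
This changes neither $R$ nor $W$, and the conclusion of Lemma \ref{sign} persists.
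Now $X$ is a Gorenstein Fano threefold, with cDV singularities by Lemma \ref{easy}(i), and $\Phi$ is a finite morphism.

\begin{mtheorem}{\bf Lemma.}\label{minimal}
Let $\MMM\subset|-K_X|$ be an invariant linear system with $\dim\MMM\ge3$.
Then $\Bs\MMM$ is finite, and both $X$ and a general member of $\MMM$ are smooth at its points.
\end{mtheorem}

\begin{proof}
Take $f\colon X'\to X$ as in Lemma \ref{key} and write $K_{X'}=f^*K_X+\Theta$, where $\Theta\ge0$.
We have $\dim|-K_{X'}|\ge\dim\MMM\ge3$, so $\dim|-K_{X'}|\ge n$ by the choice of $n$.
This means that every member of the free system $f^*|-K_X|$ contains $\Theta$.
Hence $\Theta=0$, and so $\MMM'=f^*\MMM$.
Then $f^{-1}(\Bs\MMM)=\Bs\MMM'$ is finite, and $f$ is an isomorphism over a neighborhood of $\Bs\MMM$.
The assertion follows from \ref{mmp}(iii) for $(X',\MMM')$.
\end{proof}

\begin{stheorem}{\bf Corollary.}\label{smooth}
If $n\ge5$, then $X$ is smooth. If $n=4$, then $X$ is smooth along $\Fix(\tau)$,
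and $X$ is terminal provided that $\Fix(\tau)$ contains an ample divisor.
\end{stheorem}

\begin{proof}
Apply the lemma to the members of $|-K_X|$ through an orbit.
If the singular locus misses an ample divisor, it is finite, and we use \ref{sing}(i).
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{identity}
If $\tau$ acts trivially on $\PP^n$, then $X$ is as in \type{F^c}\textup{(a)(i)} or \textup{(b)(i)}.
\end{mtheorem}

\begin{proof}
The morphism $\Phi$ factors through $X/G$, so $\deg W\le n-2$.
By \ref{mindeg}, $W$ has minimal degree, $\Phi$ is a double cover, and $\tau$ is its Galois involution.
A three-dimensional scroll contains planes, and the Veronese cone in $\PP^6$ contains quadric surfaces.
So by Lemma \ref{easy}(ii), $W$ is $\PP^3$ or a smooth quadric in $\PP^4$.
By the Hurwitz formula, the branch divisor lies in $|\OOO_{\PP^3}(6)|$ or $|\OOO_W(4)|$, respectively.
In the second case $X$ is terminal by Corollary \ref{smooth}, since the ramification divisor is ample.
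\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{reflection}
If $\tau$ acts on $\PP^n$ as a reflection, then $X$ is as in \type{F^c}\textup{(a)(ii)}, \textup{(b)(ii)}, \textup{(c)} or \textup{(d)}.
\end{mtheorem}

\begin{proof}
Let $n=3$. Then $\Phi$ is a double cover of $\PP^3$, so $X$ has an equation $y^2=\phi_6(x_0,\dots,x_3)$,
with $x_0$ as in Lemma \ref{sign} and $x_1,x_2,x_3\in R^+$.
Since $\tau$ commutes with the Galois involution, $y$ is an eigenvector of $\tau$.
It is not divisible by $x_0$, so $y\in R^+$. This is case (a)(ii).

Let $n\ge4$. The divisor $S\in|-K_X|$ is ample, so $X$ is terminal by Corollary \ref{smooth}.
Let $T=\{t=0\}$ for a general $t\in R_1^+$.
As $\dim R_1^+=n\ge4$, Lemma \ref{minimal} and Bertini's theorem show that $T$ is smooth and lies in the smooth locus of $X$.
So $T$ is an invariant K3 surface.
The fixed scheme of $\tau$ on $T$ is smooth, contains the ample divisor $C=S|_T$, and has no isolated points by \ref{K3}.
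It therefore equals $C$.
For the quotient $\pi\colon T\to\Sigma=T/\tau$, the Hurwitz formula gives
\[
\pi^*(-K_\Sigma)\sim C\sim-K_X|_T .
\]
Hence $\Sigma$ is a smooth del Pezzo surface of degree $d=C^2/2=n-2\ge2$.
The isomorphism $\pi^*\OOO_\Sigma(-K_\Sigma)\simeq\OOO_T(-K_X)$ is equivariant, because $\tau$ acts on both bundles as the identity over $C$.
Also $H^1(X,-mK_X)=0$ for $m\ge0$, by Kawamata--Viehweg vanishing.
Restricting to $T$ and taking invariants, we obtain
\begin{equation}\label{section}
R^+/(t)\simeq\bigoplus_{m\ge0}H^0(\Sigma,-mK_\Sigma).
\end{equation}

Suppose that $d\ge4$. Then $\Sigma$ contains a smooth rational curve $\Gamma$ with $-K_\Sigma\cdot\Gamma\le d-3$:
take a $(-1)$-curve, a ruling of $\PP^1\times\PP^1$, or a line in $\PP^2$.
The sections in $R_1^+$ vanishing on $\pi^{-1}(\Gamma)$ form a vector space of dimension at least $(d+2)-(d-2)=4$.
This contradicts Lemma \ref{minimal}. So $d=2$ or $3$.

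The ring \eqref{section} is then that of a quartic $y^2=\phi_4$ in $\PP(1^3,2)$ or of a cubic in $\PP^3$, respectively \cite[III.3.5]{Ko}.
Since $t$ is not a zero divisor, $R^+$ is generated by $t$ and lifts of the generators, subject to a lift of the one relation.
We combine this with \eqref{ring}.

If $d=3$, we get
\[
X=\{\phi_3(x_1,\dots,x_5)=0,\ x_0^2=\phi_2(x_1,\dots,x_5)\}\subset\PP^5 .
\]
Here $n=5$, so $X$ is smooth by Corollary \ref{smooth}. This is case (d).

If $d=2$, then after completing the square in $y$ we get
\[
X=\{y^2=\phi_4(x_1,\dots,x_4),\ x_0^2=cy+\phi_2(x_1,\dots,x_4)\}\subset\PP(1^5,2)
\]
with $c\in\Bbbk$. If $c\ne0$, eliminating $y$ gives case (c).
If $c=0$, then $X$ is a double cover of the quadric $x_0^2=\phi_2$.
A point of $X$ over a singular point of this quadric would be singular and would satisfy $x_0=0$,
contrary to Corollary \ref{smooth}. So the quadric is smooth, and this is case (b)(ii).

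In the last three cases the equations show that $\Fix(\tau)=S$.
Since $X$ is smooth along $S$, the quotient $X/G=\Proj R^+$ is a terminal del Pezzo threefold of degree $d$,
as in \cite[Construction 7.3]{Pr}.
\end{proof}

Propositions \ref{elliptic}, \ref{identity} and \ref{reflection} cover all possibilities under the assumptions \ref{setup}.
Together with Sections \ref{sec-C}--\ref{sec-Q}, they prove Theorem \ref{main}.

\end{document}
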